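\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}

\title{Marstrand's visibility problem for transversal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marstrand asked in 1954 whether almost every line through a typical point of a purely unrectifiable set of finite length meets the set only at that point. We prove that the answer is negative for transversal families of projections, the class to which the Besicovitch-Federer theorem extends. Our family is smooth in the parameter and arbitrarily close to the orthogonal projections in $C^{1,\alpha}$, for any given $\alpha<1$. Its fibers are the geodesics of a distance arbitrarily close to the Euclidean one. For all points of the set outside an arbitrarily small proportion, almost every fiber through the point meets the set in a sequence converging to that point.

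Thus Besicovitch's third alternative does occur for purely unrectifiable sets, and the full-measure sets on which typical projections are injective cannot be chosen independently of the projection. Examples exist in every dimension and codimension. The problem for exactly straight lines is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^2$ be purely $1$-unrectifiable, with $\Hc^1(K)<\infty$. By Besicovitch's projection theorem \cite{bes}, almost every line misses $K$. The lines that meet $K$ therefore form a null family, and the theorem says nothing about them. Marstrand \cite{mar} asked whether $K$ is also invisible from its own points: is it true that
\begin{equation}\label{e:question}
K\cap L=\{x\}\quad\text{for $\Hc^1$-a.e.\ $x\in K$ and almost every line $L$ through $x$?}
\end{equation}

Say that $K$ is \emph{visible} from $x$ if the lines through $x$ meeting $K\setminus\{x\}$ have positive measure. Marstrand showed that the set of such points has dimension at most one, and that dimension one is attained. Mattila \cite{mat81} proved that this set is purely unrectifiable and has zero $1$-capacity. Simon and Solomyak \cite{ss} proved that it is empty for self-similar sets with the open set condition. Cs\"ornyei and Preiss \cite{cp} showed that \eqref{e:question} fails if a rectifiable part is added to $K$. For purely unrectifiable sets, a positive answer was conjectured in \cite[Section 5]{os}; see also \cite{orp} and \cite[Subsection 4.3]{matsur}.

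The general tools of this subject do not need the projections to be linear. The potential-theoretic estimates hold for the \emph{transversal families} of Peres and Schlag \cite{ps}, and so does the Besicovitch-Federer theorem, by work of Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Ledrappier \cite{hjjl}. See \cite{bbmt,lmt} for recent work on nonlinear projections. In the same framework, Tasso \cite{tas} proved that almost every projection is injective on a subset of $K$ of full measure. That subset depends on the projection, and he observed that removing this dependence would solve Marstrand's problem.

We show that, for transversal families, the dependence cannot be removed and \eqref{e:question} is false.

\subsection{Main result}
Put $e_\theta=(\cos\theta,\sin\theta)$ and $\pi_\theta(y)=\langle y,e_\theta\rangle$.

\begin{theorem}\label{t:main}
Let $0<\varepsilon\le 1/10$ and $k\ge2$. There exist maps $\Pi_\theta\colon\R^2\to\R$, $\theta\in\R$, with $\Pi_{\theta+\pi}=-\Pi_\theta$, and compact sets $F\subset K\subset\R^2$, with the following properties.
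\begin{enumerate}[(i)]
\item $\Pi_\theta$ is $C^\infty$ in $\theta$ and equals $\pi_\theta$ outside a fixed bounded set. Each $\partial_\theta^j(\Pi_\theta-\pi_\theta)$ is bounded in $C^{1,\alpha}(\R^2)$, uniformly in $\theta$, for every $\alpha<1$. Moreover,
\[
\|\partial_\theta^j(\Pi_\theta-\pi_\theta)\|_{C^{1,1-1/k}}\le\varepsilon,\qquad 0\le j\le k .
\]
In particular, the family is transversal on every bounded set.
\item $K$ is purely $1$-unrectifiable, $\Hc^1(F)=1$ and $\Hc^1(K\setminus F)\le\varepsilon$.
\item For $\Hc^1$-a.e.\ $x\in F$ and almost every $\theta$,
\begin{equation}\label{e:acc}
x\text{ is an accumulation point of }K\cap\Pi_\theta^{-1}(\Pi_\theta(x)).
\end{equation}
\end{enumerate}
\end{theorem}

The fibers of $\Pi_\theta$ have a geometric description.

\begin{theorem}\label{t:geo}
For every $\varepsilon>0$ there is a distance $\mathsf d$ on $\R^2$, with
\[
(1-\varepsilon)|x-y|\le \mathsf d(x,y)\le(1+\varepsilon)|x-y|,
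\]
such that any two points lie on exactly one complete geodesic, the geodesics are $C^1$ curves, and the following holds. There are sets $F\subset K$ as in Theorem \ref{t:main}(ii) such that, for $\Hc^1$-a.e.\ $x\in F$, the geodesic through $x$ in almost every direction meets $K$ in infinitely many points.
\end{theorem}

\subsection{The third alternative and injectivity}
Condition \eqref{e:acc} is the third of Besicovitch's alternatives \cite[Theorem 3.3.4]{fed}. It is asked in \cite[Subsection 1.6]{tas} whether this alternative can really occur on a purely unrectifiable set, or is only a feature of the proof. For transversal families, Theorem \ref{t:main} shows that it can occur at all but an $\varepsilon$-proportion of the points, in almost every direction.

For our example, $\Pi_\theta(K)$ is null for almost every $\theta$ by \cite[Theorem 1.2]{hjjl}. Hence, by \cite[Theorem 3.4]{tas}, almost every $\Pi_\theta$ is injective on some subset of $K$ of full measure. No single subset can serve for a positive-measure set of parameters.

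\begin{corollary}\label{c:inj}
Let $\Pi_\theta$ and $K$ be as in Theorem \ref{t:main}, and let $G\subset K$ satisfy $\Hc^1(K\setminus G)=0$. Then, for almost every $\theta$, the restriction of $\Pi_\theta$ to $G$ has an infinite fiber.
\end{corollary}

\subsection{Higher dimensions}
Let $1\le m<n$ and write $y=(y',y'')\in\R^m\times\R^{n-m}$. In a chart of the Grassmannian, and up to invertible linear maps of the target, the orthogonal projections onto $m$-planes are the maps $\pi_A(y)=y'+Ay''$, where $A$ is an $m\times(n-m)$ matrix.

\begin{theorem}\label{t:high}
Let $\Lambda$ be a bounded open set of $m\times(n-m)$ matrices, and let $\varepsilon>0$ and $\alpha<1$. There are maps $\Pi_A\colon\R^n\to\R^m$, $A\in\Lambda$, transversal on bounded sets, and compact sets $F\subset K\subset\R^n$, such that:
\begin{enumerate}[(i)]
\item $\Pi_A-\pi_A$ and its first two derivatives in $A$ have $C^{1,\alpha}$ norm at most $\varepsilon$;
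\item $K$ is purely $m$-unrectifiable, $1\le\Hc^m(F)<\infty$ and $\Hc^m(K\setminus F)\le\varepsilon$;
\item $x$ is an accumulation point of $K\cap\Pi_A^{-1}(\Pi_A(x))$, for $\Hc^m$-a.e.\ $x\in F$ and almost every $A\in\Lambda$.
\end{enumerate}
\end{theorem}

\subsection{What is not proved}
We do not decide \eqref{e:question} for straight lines, nor for families of class $C^2$ in the space variable. Our perturbation is small but essential to the construction. For the original problem, the results above say that a positive answer cannot follow from transversality, or from any other property that is stable under the small perturbations in Theorem \ref{t:main}(i).

\subsection{Idea of the proof}
The set $F$ consists of viewpoints, and the rest of $K$ consists of \emph{screens}. A screen starts as a horizontal segment. We must make it purely unrectifiable without increasing its length, while it continues to block most fibers issuing from $F$.

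Parametrize lines by $y_1+ty_2=\text{const}$. Cut a screen into dashes of length $w$, and raise every second dash by $H\gg w$. For slope $t$, the shadows of the raised dashes move by $Ht$. They still fill the gaps of the lower row if $t$ is close to $\kappa\Z$, where $\kappa=2w/H$. Repeating this operation gives purely unrectifiable sets that are visible from many points of a line, as in Marstrand's example of dimension one. But those points form a set of zero length.

To obtain viewpoints of positive length we use Venetian blinds, a device going back to Besicovitch and Davies \cite{dav}; see also \cite{fal}. We turn the small segments approximating $F$ until they point at one part of the screen after another. From that part, the slopes of the lines to $F$ are then close to arithmetic progressions with a \emph{common} difference $\kappa$. However, there are many progressions, with unrelated phases.

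The proof rests on two observations. First, if the blinds turn monotonically, then most of the progressions occupy pairwise disjoint intervals of slopes, and these intervals are fixed before $\kappa$ is chosen. Second, all the phases can then be cancelled at once by perturbing the projections near the raised dashes. The perturbation has size $\kappa^2$ and varies in space at scale $\kappa$, so it tends to zero in $C^{1,\alpha}$. One such round splits a proportion $\epsilon$ of the screen and loses a set of fibers of measure $O(\epsilon^2)$. We perform infinitely many rounds, with $\sum\epsilon=\infty$ and $\sum\epsilon^2$ small.

To obtain accumulation in almost every direction, we place screens of summable length closer and closer to $F$. For screens that remain rectifiable, this is the phenomenon found by Cs\"ornyei and Preiss \cite{cp}.

\subsection{Organization of the paper}
Section \ref{s:pre} introduces profiles and screens. Section \ref{s:sweep} treats the turning of the blinds, and Section \ref{s:split} the splitting of a screen. Theorem \ref{t:main} is proved in Section \ref{s:main}, and its consequences in Section \ref{s:cons}.

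\section{Notation and Preliminaries}\label{s:pre}

We write $|\cdot|$ for Lebesgue measure in $\R$ or $\R^2$. We use two classical facts \cite[Chapter 18]{matbook}. A purely $1$-unrectifiable planar set of finite length has null projection in almost every direction. An $m$-rectifiable set of positive measure has projection of positive measure on almost every $m$-plane; in the plane, there is at most one exceptional direction.

\subsection{Transversality}
We follow \cite{ps,hjjl} and \cite[Definition 2.2]{tas}.

\begin{definition}
Let $X\subset\R^n$ be compact, let $\Lambda\subset\R^l$ be bounded and open, and let $\Pi\colon\Lambda\times X\to\R^m$ be continuous. For $x\ne x'$ put
\[
T_{xx'}(\lambda)=\frac{\Pi_\lambda(x)-\Pi_\lambda(x')}{|x-x'|}.
\]
The family is \emph{transversal} if $\Pi$ is $C^2$ in $\lambda$, the first two $\lambda$-derivatives of $\Pi_\lambda(x)$ and of $T_{xx'}$ are uniformly bounded, and there is $c>0$ such that the Jacobian of $T_{xx'}$ is at least $c$ wherever $|T_{xx'}|\le c$.
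\end{definition}

Under the estimate in Theorem \ref{t:main}(i), $T_{xx'}(\theta)$ and its first two derivatives differ by at most $1/10$ from those of $\langle e,e_\theta\rangle$, where $e=(x-x')/|x-x'|$. Hence
\begin{equation}\label{e:trans}
|T_{xx'}(\theta)|\le\tfrac12\quad\Longrightarrow\quad|T_{xx'}'(\theta)|\ge\tfrac12,
\end{equation}
and the family is transversal.

We work with the slope $t=\tan\theta$ and the maps $p_t(y)=y_1+ty_2$. To a function $\Xi\in C_c^\infty(\R\times\R^2)$ we associate
\[
\Xi^\flat(\theta,y)=\cos\theta\;\Xi(\tan\theta,y),
\]
extended by zero where $\cos\theta=0$. This function is smooth, and
\begin{equation}\label{e:flat}
\pi_\theta+\Xi^\flat(\theta,\cdot)=\cos\theta\,\bigl(p_t+\Xi(t,\cdot)\bigr).
\end{equation}
For $k\ge2$ we set
\[
\|\Xi\|_k=\max_{j\le k}\,\sup_\theta\|\partial^j_\theta\Xi^\flat(\theta,\cdot)\|_{C^{1,1-1/k}} .
\]
H\"older seminorms are taken over pairs of points at distance at most $1$, so that $\|\Xi\|_k$ increases with $k$.

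\subsection{Profiles}
A \emph{piecewise affine} function $u$ will always be defined on a finite union of bounded intervals and have finitely many breakpoints. The breakpoints include the endpoints of the intervals, and are required to be rational. Jumps are allowed. Values at breakpoints do not affect any estimate, and we take them to be right limits.

A number $\ell=1/N$, $N\in\mathbb N$, is \emph{admissible} for $u$ if all the breakpoints lie in $\ell\Z$. The intervals $[i\ell,(i+1)\ell)$ are then called \emph{cells}, and for $\sigma\in\R$ we define
\[
R_{\sigma,\ell}u(v)=u(i\ell+)+\sigma(v-i\ell),\qquad i\ell\le v<(i+1)\ell .
\]
There are arbitrarily small admissible numbers, and $\|R_{\sigma,\ell}u-u\|_\infty\le C(u,\sigma)\,\ell$.

A \emph{profile} is a piecewise affine function on $[0,1)$. For a bounded function $f$ on $[0,1)$, let $\Gamma(f)$ be the closure of $\{(f(z),z):0\le z<1\}$.

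\begin{lemma}\label{l:graph}
Suppose that, for each $\sigma\in\{0,1\}$ and each $n\ge1$, there are a profile $f'$ and an admissible $\ell\le1/n$ with $\|f-R_{\sigma,\ell}f'\|_\infty\le\ell/n$. Then $\Gamma(f)$ is purely $1$-unrectifiable, and $\Hc^1$ on $\Gamma(f)$ is the image of Lebesgue measure under $z\mapsto(f(z),z)$.
\end{lemma}

\begin{proof}
As a uniform limit of profiles, $f$ has one-sided limits everywhere and countably many jumps. So taking the closure adds only countably many points to the graph.

Take $\sigma=0$. The graph over each cell has diameter at most $(1+2/n)\ell$. Hence the graph over any interval, and so over any Borel set, has $\Hc^1$ measure at most the Lebesgue measure of that set. The reverse inequality follows by projecting.

For either value of $\sigma$, the map $y\mapsto y_1-\sigma y_2$ sends the graph over each cell into an interval of length $2\ell/n$. Thus $\Gamma(f)$ has two null projections, and is purely unrectifiable.
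\end{proof}

\subsection{Screens}
\begin{definition}
A \emph{screen} $S=(I,h,g,Z,c)$ consists of:
\begin{itemize}
\item a nondegenerate compact interval $I$, a height $h\in\mathbb Q$, and a function $g\in C_c^\infty(\R)$;
\item a finite union $Z\subset(0,1)$ of open intervals with rational endpoints, such that $d(S):=\operatorname{dist}(h,Z)>0$;
\item a locally constant function $c\colon Z\to\R$.
\end{itemize}
Its \emph{segment} is $I\times\{h\}$ and its \emph{length} is $|I|$. Given a profile $f$, put
\[
\tau(s,z)=\frac{s+c(z)-f(z)}{z-h},\qquad B(S,f)=\{(z,\tau(s,z)):s\in I,\ z\in Z\}.
\]
We call $B(S,f)$ the \emph{blocked set}. The screen is \emph{adapted} to $f$ if, for each component $Z'$ of $Z$, we have $g=c|_{Z'}$ on a neighborhood of the closure of $\tau(I\times Z')$.
\end{definition}

For a family $\Sc$ of screens, $B(\Sc,f)$ is the union of the blocked sets.

\begin{definition}
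A \emph{configuration} $(f,\Xi,\Sc)$ consists of a profile $f$, a function $\Xi\in C_c^\infty(\R\times\R^2)$, and a finite family $\Sc$ of screens adapted to $f$, such that:
\begin{enumerate}[(i)]
\item the segments are disjoint from one another and from $\Gamma(f)$;
\item $\Xi(\cdot,y)=0$ for all $y$ near $\Gamma(f)$;
\item for each $S\in\Sc$, we have $\Xi(\cdot,y)=g_S$ for all $y$ near the segment of $S$.
\end{enumerate}
\end{definition}

In a configuration, if $(z,t)\in B(S,f)$, then some point $y$ of the segment of $S$ satisfies
\begin{equation}\label{e:block}
p_t(y)+\Xi(t,y)=f(z)+tz .
\end{equation}
Indeed, if $t=\tau(s,z)$, we take $y=(s,h)$ and use $g(t)=c(z)$. So $y$ lies on the fiber through $(f(z),z)$.

We shall use two elementary operations repeatedly.

\emph{Restriction.} A screen may be replaced by finitely many screens with disjoint subintervals of $I$, with subsets of $Z$, and with the same $h$, $g$, $c$. The result is a configuration. If a set $N\subset I\times Z$ of pairs $(s,z)$ is discarded in this way, the blocked set loses measure at most
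\begin{equation}\label{e:jac}
\int_N\frac{ds\,dz}{|z-h|}\le\frac{|N|}{d(S)} .
\end{equation}

\emph{Change of profile.} If $f'$ is a profile sufficiently close to $f$ in the supremum norm, then $(f',\Xi,\Sc)$ is a configuration, and
\begin{equation}\label{e:stab}
|B(S,f)\,\triangle\, B(S,f')|\le 2\|f-f'\|_\infty/d(S),\qquad S\in\Sc .
\end{equation}

Finally, each screen determines a change of variables
\begin{equation}\label{e:proj}
v=\frac1{z-h},\qquad u(v)=\bigl(f(z)-c(z)\bigr)\,v,\qquad\text{in which}\quad\tau(s,z)=sv-u(v).
\end{equation}
It maps $Z$ diffeomorphically onto a bounded set $V$, with derivative bounded above and below. The function $f$ is affine on an interval of $Z$ exactly when $u$ is affine on its image, and rational breakpoints correspond to rational breakpoints. We may therefore modify $f$ on $Z$ by modifying $u$, and uniformly small changes correspond to uniformly small changes.

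\section{Monotone Venetian blinds}\label{s:sweep}

Let $V$ be a finite union of bounded open intervals with rational endpoints, at mutual distances at least $r_0>0$. Let $u_0$ be affine with slope $a$ on each of them. Fix $\rho>0$, an integer $J\ge2$ and $0<\epsilon\le1/20$. Put $\sigma_j=a+j\rho$ and
\[
I_j=[\sigma_j,\sigma_j+\epsilon\rho],\qquad u_j=R_{\sigma_j,\ell_j}u_{j-1},\qquad 1\le j\le J-1,
\]
where $\ell_j$ is admissible for $u_{j-1}$. Write $T_j(s,v)=sv-u_j(v)$. For $s\in I_j$ we consider the overlap set
\[
N_j(s)=\{v\in V:\ T_{j-1}(s,v)=T_{j-1}(s,v')\text{ for some }v'\in V,\ v'\ne v\}.
\]
It depends on $\ell_1,\dots,\ell_{j-1}$, but not on $\ell_j$.

\begin{lemma}\label{l:overlap}
If $\|u_j-u_0\|_\infty\le\rho r_0/2$ for all $j$, then
\[
\sum_{j=1}^{J-1}\int_{I_j}|N_j(s)|\,ds\le\frac{6\rho|V|^2}{r_0}.
\]
\end{lemma}

\begin{proof}
Since $\sigma_j>\sigma_{j-1}$, induction shows that all jumps of $u_j$ inside a component of $V$ are downward. Thus, for $s\in I_j$, the function $T_{j-1}(s,\cdot)$ is strictly increasing on each component. Only pairs with $|v-v'|\ge r_0$ contribute to $N_j(s)$.

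For such a pair let
\[
\Delta_j(v,v')=\frac{u_j(v)-u_j(v')}{v-v'} .
\]
The equation defining $N_j(s)$ reads $s=\Delta_{j-1}(v,v')$. Away from the breakpoints, and wherever $\Delta_{j-1}\in I_j$,
\[
|\partial_{v'}\Delta_{j-1}|=\frac{|\Delta_{j-1}-\sigma_{j-1}|}{|v-v'|}\le\frac{2\rho}{r_0}.
\]
We apply the area formula in $v'$ for fixed $v$, and then integrate in $v$. This gives
\[
\int_{I_j}|N_j(s)|\,ds\le\frac{2\rho}{r_0}\,\bigl|\{(v,v')\in V^2:\ |v-v'|\ge r_0,\ \Delta_{j-1}(v,v')\in I_j\}\bigr| .
\]
By hypothesis $|\Delta_{j-1}-\Delta_0|\le\rho$ on these pairs. So each pair is counted for at most three values of $j$, and the lemma follows by summation.
\end{proof}

\begin{lemma}\label{l:select}
Fix $j$ and $\delta>0$. The interval $I_j$ can be divided into finitely many intervals $I'$, each provided with a finite union $V'\subset V$ of open intervals with rational endpoints, so that:
\begin{enumerate}[(i)]
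\item $u_{j-1}$ is affine, with slope $\sigma_{j-1}$, on every component $Q$ of $V'$;
\item for each $I'$, the sets $T_{j-1}(I'\times Q)$ have pairwise disjoint closures, as $Q$ ranges over the components of $V'$;
\item $\displaystyle\sum_{I'}|I'|\,|V\setminus V'|\le\int_{I_j}|N_j(s)|\,ds+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in I_j$. The intervals on which $u_{j-1}$ is affine are mapped by $T_{j-1}(s,\cdot)$ with the common slope $s-\sigma_{j-1}\ge\rho$, and the endpoints of their images depend continuously on $s$. Hence $|N_j(s)|$ is continuous in $s$.

Up to finitely many points, $V\setminus N_j(s)$ is a finite union of open intervals on which $u_{j-1}$ is affine, and $T_{j-1}(s,\cdot)$ is injective on this union. Choose intervals $Q$ with rational endpoints compactly inside them, omitting arbitrarily small measure. The compact sets $T_{j-1}(s,\overline Q)$ are pairwise disjoint. They remain so when $s$ is replaced by a sufficiently small neighborhood of $s$. Compactness of $I_j$ and continuity of $|N_j|$ complete the proof.
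\end{proof}

\section{Splitting a screen}\label{s:split}

\begin{definition}
A finite family $\Sc'$ of screens is a \emph{$\delta$-refinement} of a screen $S$ if the intervals $I_{S'}$, $S'\in\Sc'$, are pairwise disjoint subintervals of $I_S$, and
\[
Z_{S'}\subset Z_S,\qquad|h_{S'}-h_S|\le\delta .
\]
A member $S'$ is \emph{split} if there is $S''\in\Sc'$ of the same length with
\[
\operatorname{diam}(I_{S'}\cup I_{S''})\le3|I_{S'}|,\qquad |h_{S'}-h_{S''}|\ge|I_{S'}|/\delta .
\]
\end{definition}

The next lemma is the only place where the projections are perturbed.

\begin{lemma}\label{l:phase}
Let $(f,\Xi,\Sc)$ be a configuration, let $S=(I,h,g,Z,c)\in\Sc$, and let $u\colon V\to\R$ be given by \eqref{e:proj}. Let $\sigma\in\R$, $\rho>0$ and $0<\epsilon\le1/20$. Assume that:
\begin{itemize}
\item $I\subset[\sigma,\sigma+\epsilon\rho]$;
\item $u$ is affine with slope $\sigma-\rho$ on each component $Q$ of $V$;
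\item the sets $\mathcal T_Q=\{sv-u(v):s\in I,\ v\in Q\}$ have pairwise disjoint closures.
\end{itemize}
For admissible $\ell$, let $f^\ell$ be profiles which correspond on $Z$ to $R_{\sigma,\ell}u$, and which converge uniformly to $f$ as $\ell\to0$.

Then, given $\delta>0$ and $k\ge2$, for all sufficiently small $\ell$ there is a configuration
\[
\bigl(f^\ell,\ \Xi+\Xi',\ (\Sc\setminus\{S\})\cup\Sc'\bigr)
\]
with the following properties. The family $\Sc'$ is a $\delta$-refinement of $S$ whose members are all split. The function $\Xi'$ is supported in $\R\times I\times[h,h+\delta]$, and $\|\Xi'\|_k\le\delta$. Finally,
\begin{equation}\label{e:loss}
|B(S,f^\ell)\setminus B(\Sc',f^\ell)|\le16\,\epsilon|I|/d(S).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\chi_Q\in C_c^\infty(\R)$ with pairwise disjoint supports and $\chi_Q=1$ near $\overline{\mathcal T_Q}$. Choose $M\ge1$ with $|v|\le M$ on $V$, and $\Theta\ge2$ with $|t|\le\Theta-2$ on every $\mathcal T_Q$. These choices do not depend on $\ell$, and neither do the constants $C$ below.

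\smallskip
\emph{Step 1: The slopes are nearly periodic.}
Let $L=\epsilon\rho\ell/M$. Divide $I$ into consecutive intervals $W$ of length $L$, discarding a remainder shorter than $L$. If $s_W$ is the left endpoint of $W$, put
\[
\kappa_W=(s_W-\sigma+\rho)\,\ell\in[\rho\ell,2\rho\ell].
\]
Write $u(v)=(\sigma-\rho)v+b_Q$ on $Q$. Let $\phi_{W,Q}\in[0,\kappa_W)$ be congruent to $-b_Q$ modulo $\kappa_W$. For $s\in W$, and $v\in Q$ in the cell with left endpoint $i\ell$,
\[
sv-R_{\sigma,\ell}u(v)=i\kappa_W-b_Q+(s-s_W)\,i\ell+(s-\sigma)(v-i\ell).
\]
Each of the last two terms is at most $\epsilon\rho\ell$ in absolute value. Hence
\begin{equation}\label{e:periodic}
sv-R_{\sigma,\ell}u(v)\in\phi_{W,Q}+\kappa_W\Z+[-2\epsilon\kappa_W,2\epsilon\kappa_W].
\end{equation}

\smallskip
\emph{Step 2: The new screens.}
Choose a rational number $H\in[\epsilon L/(2\Theta),\epsilon L/\Theta]$ and put $w=w_W=H\kappa_W/2$. Thus $H$ is comparable to $\ell$, and $w$ to $\ell^2$. Let $W^\circ$ be $W$ with an interval of length $\epsilon L$ removed at each end. Consider the dashes
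\[
D_i=[iw,(i+1-\epsilon)w]\subset W^\circ,\qquad i\in\Z .
\]
The family $\Sc'$ consists, for all $W$, of the screens
\[
\begin{cases}
(D_i,\ h,\ g,\ Z,\ c), & i\text{ even},\\[2pt]
\bigl(D_i,\ h+H,\ g-H\sum_Q\phi_{W,Q}\chi_Q,\ Z,\ c_W\bigr), & i\text{ odd},
\end{cases}
\]
where $c_W=c-H\phi_{W,Q}$ on the component of $Z$ corresponding to $Q$.

Every dash has a neighbor at the other height, and $H/w=2/\kappa_W\to\infty$. So, for small $\ell$, this is a $\delta$-refinement whose members are all split.

As $\ell\to0$, the functions $\tau$ of the new screens for the profile $f^\ell$ differ by a uniformly small amount from the function $\tau$ of $S$ for $f$. On the component corresponding to $Q$, their values therefore lie compactly inside the open set where $g=c$, $\chi_Q=1$, and the other cutoffs vanish. Thus the new screens are adapted to $f^\ell$.

\smallskip
\emph{Step 3: The perturbation.}
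Since $H\le\epsilon L$, there is $\beta_W\in C_c^\infty(\R^2)$, supported in the interior of $W\times[h+H/2,h+3H/2]$, such that
\[
\beta_W=1\text{ near }W^\circ\times\{h+H\},\qquad|\nabla^j\beta_W|\le CH^{-j}\quad(j\le2).
\]
Define
\[
\Xi'(t,y)=-\sum_Q\chi_Q(t)\,\psi_Q(y),\qquad\psi_Q=H\sum_W\phi_{W,Q}\,\beta_W .
\]
The $\beta_W$ have disjoint supports and $0\le\phi_{W,Q}\le2\rho\ell$. Consequently
\[
|\psi_Q|\le C\ell^2,\qquad|\nabla\psi_Q|\le C\ell,\qquad|\nabla^2\psi_Q|\le C,
\]
and so $\|\psi_Q\|_{C^{1,1-1/k}}\le C\ell^{1/k}$. The finitely many functions $\chi_Q$ do not depend on $\ell$. Hence $\|\Xi'\|_k\le C\ell^{1/k}\le\delta$ for small $\ell$.

For small $\ell$, the new segments and the spatial support of $\Xi'$ lie in the neighborhood of $I\times\{h\}$ where $\Xi=g$. They stay away from $\Gamma(f^\ell)$ and from the other segments. The function $\Xi'$ vanishes near the lower dashes, and equals $-H\sum_Q\phi_{W,Q}\chi_Q$ near the raised dashes of $W$. We have therefore obtained a configuration.

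\smallskip
\emph{Step 4: The blocked set.}
Call $s\in W$ \emph{good} if its distance from the endpoints of $W$ is at least $3\epsilon L$, and the fractional part of $s/w$ lies in $[4\epsilon,1-5\epsilon]$. Since $w/L\to0$, the points of $I$ that are not good have measure at most $16\epsilon|I|$ for small $\ell$.

Let $s$ be good, let $z\in Z$ correspond to $v\in Q$, and let $t=sv-R_{\sigma,\ell}u(v)$. Then $s$ belongs to a dash $D_i$. If $i$ is even, this dash blocks $(z,t)$.

If $i$ is odd, put $s'=s-H(t-\phi_{W,Q})$. By \eqref{e:periodic} and $H\kappa_W=2w$,
\[
s'-s\in2w\Z+[-4\epsilon w,4\epsilon w],\qquad|s'-s|\le H\Theta\le\epsilon L .
\]
So $s'$ also belongs to an odd dash contained in $W^\circ$. Moreover,
\[
s'+c_W(z)+t(h+H)=s+c(z)+th=f^\ell(z)+tz .
\]
This says that the raised dash containing $s'$ blocks $(z,t)$. Now \eqref{e:loss} follows from \eqref{e:jac} and $|Z|\le1$.
\end{proof}

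Combining this lemma with Section \ref{s:sweep}, we can treat an arbitrary screen.

\begin{proposition}\label{p:split}
Let $(f,\Xi,\Sc)$ be a configuration and let $S\in\Sc$ have interval $I$. Let $0<\epsilon\le1/20$, $\delta>0$ and $k\ge2$. There is a configuration $(f',\Xi+\Xi',(\Sc\setminus\{S\})\cup\Sc')$ such that:
\begin{enumerate}[(a)]
\item $\|f'-f\|_\infty\le\delta$, $\|\Xi'\|_k\le\delta$, and $\Xi'(\cdot,y)=0$ outside the $\delta$-neighborhood of the segment of $S$;
\item $\Sc'$ is a $\delta$-refinement of $S$, and its members that are not split have total length at most $(1-\epsilon/2)|I|$;
\item $|B(S,f)\setminus B(\Sc',f')|\le16\,\epsilon^2|I|/d(S)+\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the variables \eqref{e:proj} and let $a=\min I$. We make finitely many restrictions and changes of profile. A loss in the blocked set is called \emph{negligible} if the choice being made can render it as small as we wish, by \eqref{e:jac} or \eqref{e:stab}. We arrange that all negligible losses add up to at most $\delta$. We also take each change of profile small enough to preserve the configuration and to ensure (a).

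\smallskip
\emph{Step 1: Preparation.}
Replace $u$ by $u_0=R_{a,\ell_0}u$ with $\ell_0$ small. Shrink each cell to an open interval with rational endpoints, and restrict $V$ to the union of these intervals. The loss is negligible. The components of $V$ now have mutual distances at least some $r_0>0$, and $u_0$ is affine with slope $a$ on each.

Next choose $J\ge2$ and put $\rho=|I|/J$. We take $J$ so large that discarding a set of pairs $(s,v)$ of measure $6\rho|V|^2/r_0$ causes a negligible loss. Define $\sigma_j$ and $I_j$ as in Section \ref{s:sweep}. Restrict $S$ to the intervals $I_1,\dots,I_{J-1}$ and to slightly shortened versions of the complementary intervals. Note that
\begin{equation}\label{e:length}
\tfrac12\epsilon|I|\le\sum_j|I_j|\le\epsilon|I| .
\end{equation}

\smallskip
\emph{Step 2: The sweep.}
For $j=1,\dots,J-1$, in this order, we proceed as follows. The current profile corresponds on $V$ to $u_{j-1}$. Apply Lemma \ref{l:select}, and restrict the screen over $I_j$ to the pairs $(I',V')$. Shorten the intervals $I'$ slightly, so that they are compact and disjoint. Up to a negligible error, we have discarded pairs $(s,v)$ of measure $\int_{I_j}|N_j(s)|\,ds$.

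Each of the finitely many resulting screens satisfies the hypotheses of Lemma \ref{l:phase}, with $\sigma=\sigma_j$. Choose $\ell_j$ admissible for $u_{j-1}$ and for all the sets $V'$, and small enough for all these applications. Replace $u_{j-1}$ by $u_j=R_{\sigma_j,\ell_j}u_{j-1}$, and apply the lemma to all these screens. The modifications take place near disjoint segments, so they can be made simultaneously. We also take $\ell_j$ so small that $\|u_j-u_{j-1}\|_\infty\le\rho r_0/(2J)$, and that (a) will hold for the sum of the perturbations.

\smallskip
\emph{Step 3: Conclusion.}
By Lemma \ref{l:overlap} and the choice of $J$, the total loss caused by the sets $N_j(s)$ is negligible. By \eqref{e:loss} and \eqref{e:length}, the losses in Lemma \ref{l:phase} add up to at most $16\epsilon^2|I|/d(S)$. This proves (c). All the new screens over $\bigcup_jI_j$ are split, so (b) follows from \eqref{e:length}.
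\end{proof}

\section{Proof of the main theorem}\label{s:main}

We first show that screens of arbitrarily small total length can block almost everything. For rectifiable sets of this kind, compare \cite{cp}.

\begin{proposition}\label{p:place}
Let $(f,\Xi,\Sc)$ be a configuration, let $n\ge1$ and let $\delta>0$. There is a configuration $(f',\Xi,\Sc\cup\Nc)$, with $\|f'-f\|_\infty\le\delta$, such that:
\begin{enumerate}[(a)]
\item the screens of $\Nc$ have total length at most $\delta$, and their segments lie within distance $\delta$ of $\Gamma(f')$;
\item $|z-h_S|\le\delta$ for all $S\in\Nc$ and $z\in Z_S$;
\item $\bigl|([0,1]\times[-n,n])\setminus B(\Nc,f')\bigr|\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Divide $[0,1)$ into intervals $Y$ of equal length at most $\delta$. Apply the operations $R_{0,\ell}$ and $R_{1,\ell}$ alternately to $f$, with rapidly decreasing $\ell$, and so that each $Y$ is a union of cells. We obtain profiles, all as close to $f$ as we wish, whose limit satisfies Lemma \ref{l:graph}. Let $f_i$ be the subsequence with slope zero, and $\ell_i$ the corresponding cell lengths.

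The limit graph is compact, purely unrectifiable and of finite length. Besicovitch's theorem therefore gives
\[
|p_t(\Gamma(f_i))|\to0\qquad\text{for almost every }t .
\]
For $z\in Y$, let $m_i(z,t)$ be the number of cells of $Y$ containing a point $z'$ with $f_i(z')+tz'=f_i(z)+tz$. On each cell, the map $z\mapsto f_i(z)+tz$ has slope $t$. Hence, for every $M$,
\[
|t|\,\bigl|\{z\in Y:m_i(z,t)\le M\}\bigr|\le M\,|p_t(\Gamma(f_i))| .
\]
By dominated convergence, the measure of $\{m_i\le M\}$ in $[0,1]\times[-n,n]$ tends to zero.

To a cell $[h,h+\ell_i)$ on which $f_i=a$, attach the segment $[a-n\ell_i,a+n\ell_i]\times\{h\}$. Every line $p_t=\text{const}$, $|t|\le n$, that meets the graph over the cell also meets this segment. Retain the segments independently, each with probability $b$. Their expected total length is $2nb$.

Call $(z,t)$ \emph{free} if the corresponding line through $(f_i(z),z)$ meets no retained segment attached to a cell of the interval $Y$ containing $z$. The expected measure of the free pairs in $[0,1]\times[-n,n]$ is at most
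\[
|\{m_i\le M\}|+2n(1-b)^M .
\]
Choose first $b$ small, then $M$ large, and then $i$ large, so that both expectations are at most $\delta/6$. By Markov's inequality, there is an outcome for which both quantities are at most $\delta/2$. Put $f'=f_i$.

Each retained segment meets $\Gamma(f')$ in at most two points. Remove small neighborhoods of these points, and turn the remaining pieces into screens with $g=0$ and $c=0$. As $Z$, take the interior of the relevant $Y$ minus a small closed neighborhood of $h$ with rational endpoints. When the removed neighborhoods shrink, the measure of the pairs $(z,t)$ lost in this way tends to zero. So (c) holds if they are small enough.

The new segments are pairwise disjoint and lie within $n\ell_i$ of $\Gamma(f')$. If $f'$ is close enough to $f$ and $i$ is large, they lie where $\Xi=0$ and away from the old segments. This gives the required configuration.
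\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: The construction.}
Start from $f=0$, $\Xi=0$ and $\Sc=\emptyset$. Stage $n\ge1$ consists of the following operations.
\begin{enumerate}[(1)]
\item Add a family $\Nc_n$ by Proposition \ref{p:place}, with $\delta\le2^{-n-1}\varepsilon$. Put $d_n=\min_{S\in\Nc_n}d(S)$, and choose $a_n\in(0,1/20]$ with $64a_n^2/d_n\le2^{-n}$.
\item For each $q\le n$, apply Proposition \ref{p:split} once to each current descendant of $\Nc_q$, with $\epsilon=a_q/n$ and $\delta\le1/n$. Here a descendant is a member of $\Nc_q$, or a screen obtained from one by successive refinements.
\item Replace the profile $f$ by $R_{0,\ell}f$, with $\ell\le1/n$ small.
\item Replace the resulting profile $f$ by $R_{1,\ell}f$, with a new small $\ell\le1/n$.
\end{enumerate}

Number all the individual operations consecutively. Each can be made to change the profile and the heights as little as we please. We may therefore, at any moment, prescribe a positive bound for the sum of all later changes. We impose the following requirements.
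\begin{enumerate}[(R1)]
\item The $i$-th operation changes the profile by at most $2^{-i}$, and changes $\Xi$ by at most $2^{-i}\varepsilon$ in the norm $\|\cdot\|_{k+i}$. Apart from the first term in Proposition \ref{p:split}(c), it makes the blocked set of each existing family lose measure at most $2^{-i}$.
\item After operation (3) or (4) of stage $n$, all later changes of the profile add up to at most $\ell/n$, for the $\ell$ just used.
\item The heights of the descendants of $\Nc_q$ change in total by at most $\min\{d_q/2,2^{-q}\}$.
\item At the end of stage $n$, choose $\lambda_n\le1/n$ not exceeding the length of any current screen. The later changes of height along any chain of descendants add up to at most $\lambda_n/2$.
\end{enumerate}

Let $f_n$, $\Xi_n$ and $\Sc_{q,n}$ denote the profile, the perturbation and the descendants of $\Nc_q$ at the end of stage $n$. By (R1), $f_n$ converges uniformly to some $f$, and $\Xi_n^\flat$ converges in all the norms considered. We define
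\[
\Pi_\theta=\pi_\theta+\lim_n\Xi_n^\flat(\theta,\cdot),\qquad\Xi=\lim_n\Xi_n,\qquad F=\Gamma(f).
\]
Property (i) follows from (R1), Proposition \ref{p:split}(a) and \eqref{e:trans}. Each $\Xi_n$ vanishes near $\Gamma(f_n)$, so
\begin{equation}\label{e:zero}
\Xi(t,x)=0,\qquad\nabla_y\Xi(t,x)=0,\qquad x\in F .
\end{equation}
By (R2) and Lemma \ref{l:graph}, $F$ is purely unrectifiable and $\Hc^1(F)=1$.

\smallskip
\emph{Step 2: The limit screens have finite length.}
Fix $S\in\Nc_q$. For $n\ge q$, let $A_n$ be the union of the intervals of its descendants at the end of stage $n$. Let $h_n$ be the locally constant function on $A_n$ giving their heights. The compact sets $A_n$ decrease to a compact set $A$. On $A$, the functions $h_n$ converge uniformly to a continuous function $h$, and $|h-h_n|\le\lambda_n/2$ by (R4). Put
\[
E_S=\{(s,h(s)):s\in A\}.
\]
Cut the components of $A_n$ into intervals with lengths in $[\lambda_n,2\lambda_n]$. The part of $E_S$ over each of them has diameter at most twice its length. Letting $n\to\infty$, we obtain
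\begin{equation}\label{e:upper}
\Hc^1\bigl(\{(s,h(s)):s\in A'\}\bigr)\le2|A'|
\end{equation}
for compact $A'\subset A$. The same then holds for relatively open subsets, and hence for all subsets, of $A$.

Define
\[
K=F\cup\bigcup_{q\ge1}\ \bigcup_{S\in\Nc_q}E_S .
\]
The sets $E_S$, $S\in\Nc_q$, lie within distance $o(1)$ of $F$ as $q\to\infty$. So $K$ is compact. By \eqref{e:upper}, we have $\Hc^1(K\setminus F)\le2\sum_q2^{-q-1}\varepsilon=\varepsilon$.

\smallskip
\emph{Step 3: The limit screens are purely unrectifiable.}
Keep the notation of Step 2. By Proposition \ref{p:split}(b), the points of $A$ that belong to no split screen in the stages $n_0,\dots,n_1$ have measure at most
\[
|I_S|\prod_{n=n_0}^{n_1}\Bigl(1-\frac{a_q}{2n}\Bigr),
\]
which tends to zero as $n_1\to\infty$. Thus almost every point of $A$ belongs to a split screen at infinitely many stages.

Suppose that $E_S$ meets a $C^1$ curve in positive length. By \eqref{e:upper}, the projection of the intersection to the horizontal axis has positive measure. The points of the curve with vertical tangent project to a null set. Hence $h$ is Lipschitz on some measurable set $A'\subset A$ of positive measure.

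Take a density point $s$ of $A'$ that belongs to a split screen $S'$ at infinitely many stages $n$, and let $S''$ be its companion. The length of $S'$ is at most $2/n^2$. So, for large $n$, the interval $I_{S''}$ contains a point $s'\in A'$. By (R4),
\[
|s-s'|\le3|I_{S'}|,\qquad|h(s)-h(s')|\ge(n-1)|I_{S'}| .
\]
This contradicts the Lipschitz property. Therefore each $E_S$ is purely unrectifiable, and (ii) is proved.

\smallskip
\emph{Step 4: The fibers are blocked.}
Let $P_q=[0,1]\times[-q,q]$. When $\Nc_q$ is created, it blocks all of $P_q$ except for a set of measure at most $2^{-q}$. Its descendants have total length at most $1$, and satisfy $d(S)\ge d_q/2$ by (R3). The first terms in Proposition \ref{p:split}(c) therefore add up to at most
\[
\sum_{n\ge q}\frac{32\,a_q^2}{n^2d_q}\le\frac{64\,a_q^2}{d_q}\le2^{-q}.
\]
The remaining losses add up to at most $2^{-q}$, by (R1). Thus
\[
|P_q\setminus B(\Sc_{q,n},f_n)|\le3\cdot2^{-q},\qquad n\ge q .
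\]
Let $B_q=\limsup_nB(\Sc_{q,n},f_n)$. By Fatou's lemma, $|P_q\setminus B_q|\le3\cdot2^{-q}$. By the Borel-Cantelli lemma, almost every $(z,t)\in[0,1)\times\R$ belongs to $B_q$ for all large $q$.

Fix such a pair and put $x=(f(z),z)$. Fix a large $q$. By \eqref{e:block}, for infinitely many $n$ there is a point $y^n$ on a segment of $\Sc_{q,n}$ with
\[
p_t(y^n)+\Xi_n(t,y^n)=f_n(z)+tz .
\]
Passing to a subsequence, we may assume that these segments descend from a single $S\in\Nc_q$, and that $y^n$ converges to a point $y^{(q)}$. The sets $A_n$ are nested, so (R4) gives $y^{(q)}\in E_S\subset K$. Taking the limit and using \eqref{e:zero},
\begin{equation}\label{e:same}
p_t(y^{(q)})+\Xi(t,y^{(q)})=p_t(x)+\Xi(t,x).
\end{equation}
By Proposition \ref{p:place}(b) and (R3),
\[
d_q/2\le|y^{(q)}_2-z|\le2^{1-q}.
\]
In particular $y^{(q)}\ne x$. Since $\operatorname{dist}(y^{(q)},F)\to0$, we have $\Xi(t,y^{(q)})\to0$. Then \eqref{e:same} gives $y^{(q)}_1\to f(z)$, so that $y^{(q)}\to x$.

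By \eqref{e:flat}, this proves \eqref{e:acc} for $\theta=\arctan t$. Property (iii) follows from Fubini's theorem and the description of $\Hc^1$ on $F$ in Lemma \ref{l:graph}.
\end{proof}

\section{Geodesics, injectivity and higher dimensions}\label{s:cons}

Let $\Pi_\theta$ be as in Theorem \ref{t:main}, and let $x\ne y$. The function $T_{xy}$ satisfies $T_{xy}(\theta+\pi)=-T_{xy}(\theta)$. Modulo $\pi$, its zeros lie in the arc where $|\langle e,e_\theta\rangle|\le1/10$, with $e=(x-y)/|x-y|$, and on that arc it is strictly monotone by \eqref{e:trans}. Hence it has exactly one zero $\theta(x,y)$ modulo $\pi$, and it changes sign there. So two distinct points lie on exactly one fiber. By the implicit function theorem, $\theta(x,\cdot)$ is of class $C^1$ on $\R^2\setminus\{x\}$.

\begin{proof}[Proof of Theorem \ref{t:geo}]
Apply Theorem \ref{t:main} with $\min\{\varepsilon/2,1/10\}$ in place of $\varepsilon$. Following the integral-geometric construction of Busemann \cite{bus}, define
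\[
\mathsf d(x,y)=\frac12\int_0^\pi|\Pi_\theta(x)-\Pi_\theta(y)|\,d\theta .
\]
For $\pi_\theta$ this formula gives $|x-y|$. The two-sided estimate therefore follows from Theorem \ref{t:main}(i).

A fiber of $\Pi_{\theta_0}$ is a $C^1$ graph over the line $e_{\theta_0}^\perp$. If $\theta\ne\theta_0$ modulo $\pi$, then $\Pi_\theta$ is injective on this fiber, and hence monotone along it. So $\mathsf d$ is additive along the fiber, which is therefore a complete geodesic.

Conversely, suppose that $\mathsf d(x,y)+\mathsf d(y,z)=\mathsf d(x,z)$ for three distinct points. Then $T_{xy}T_{yz}\ge0$ for every $\theta$. Since $T_{xy}$ changes sign at $\theta(x,y)$, the function $T_{yz}$ vanishes there. The three points thus lie on one fiber. Hence the complete geodesics are exactly the fibers.

By \eqref{e:zero}, the fiber of $\Pi_\theta$ through $x\in F$ has normal $e_\theta$ at $x$. The last assertion is now Theorem \ref{t:main}(iii).
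\end{proof}

\begin{proof}[Proof of Corollary \ref{c:inj}]
Choose $x\in F\cap G$ such that \eqref{e:acc} holds for almost every $\theta$. The map $\theta(x,\cdot)$ is locally Lipschitz on $\R^2\setminus\{x\}$, so it sends the $\Hc^1$-null set $K\setminus G$ to a null set. Thus, for almost every $\theta$, the fiber through $x$ contains infinitely many points of $K$ and no point of $K\setminus G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
Let $\Xi$, $F_0$ and $K_0$ come from the planar construction, with $1-1/k\ge\alpha$ and with a sufficiently small $\varepsilon_0$ in place of $\varepsilon$. Define
\[
\Pi_A(y)=\pi_A(y)+\bigl(\Xi(A_{11},(y'_1,y''_1)),0,\dots,0\bigr).
\]
Since $\Lambda$ is bounded, (i) holds for small $\varepsilon_0$.

For the family $\pi_A$, the Jacobian of $T_{xy}$ equals $(|x''-y''|/|x-y|)^m$. This is bounded below where $|T_{xy}|$ is small. The perturbation changes $T_{xy}$ and its first two derivatives by $O(\varepsilon_0)$, so $\Pi_A$ is transversal on bounded sets.

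For $N\subset\R^2$ put
\[
\widehat N=\{y:\ (y'_1,y''_1)\in N,\ \ y'_j\in[0,1]\text{ and }y''_j=0\text{ for all }j\ge2\},
\]
and let $K=\widehat{K_0}$ and $F=\widehat{F_0}$. A covering argument gives $\Hc^m(\widehat N)\le C\Hc^1(N)$. The set $F$ projects onto a unit cube in the coordinates $y''_1,y'_2,\dots,y'_m$, so $\Hc^m(F)\ge1$. Moreover,
\[
\pi_A(K)\subset p_{A_{11}}(K_0)\times\R^{m-1},
\]
and this set is null for almost every $A$ by Besicovitch's theorem. Hence $K$ is purely $m$-unrectifiable, and (ii) holds.

For $\Hc^m$-a.e.\ $x\in F$, we have $x'_j\in(0,1)$ for $j\ge2$, and the planar conclusion holds at $(x'_1,x''_1)$ for almost every $t=A_{11}$. Let $(y'_1,y''_1)\in K_0$ run through the sequence given by that conclusion. For $j\ge2$, put
\[
y'_j=x'_j-A_{j1}(y''_1-x''_1),\qquad y''_j=0 .
\]
Then $y\ne x$, $\Pi_A(y)=\Pi_A(x)$ and $y\to x$, and these points eventually belong to $K$. This proves (iii).
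\end{proof}

\end{document}
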